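# Ising correlations by resampling: a short proof of the Goldberg–Jerrum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Jerrum gave an FPRAS for the covariance of two spins in a ferromagnetic Ising model. The difficulty is that this covariance can be exponentially small. We give a one-page reduction from multiplicative approximation to additive approximation, which has been available since the 1990s. The algorithm expands the covariance one edge at a time and keeps a fixed number of randomly chosen terms at each vertex. The analysis is a single second-moment induction using Griffiths' inequalities.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and rational edge weights $\beta_e>1$. The ferromagnetic Ising model gives each $\sigma\in\{-1,+1\}^V$ probability proportional to
$$\prod_{e=uv\in E:\ \sigma_u=\sigma_v}\beta_e .$$
Write $C(s,t)$ for the expectation of $\sigma_s\sigma_t$. Every spin has mean zero, so this is the covariance of the spins at $s$ and $t$.

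**Theorem 1** (Goldberg and Jerrum [8]). *There is a randomised algorithm that, given $G$, $\beta$, vertices $s,t$ and $\varepsilon\in(0,1]$, runs in time polynomial in the input length and $1/\varepsilon$, and with probability at least $3/4$ outputs $\widehat C$ with*
$$\exp(-\varepsilon)\,C(s,t)\le \widehat C\le \exp(\varepsilon)\,C(s,t).$$

### Previous work

Jerrum and Sinclair [11] gave an FPRAS for the ferromagnetic partition function, and Randall and Wilson [15] turned it into a sampler. Either result gives $C(s,t)$ to inverse-polynomial *additive* error. As [8] explains, this gives no relative approximation when $C(s,t)$ is exponentially small.

The proof in [8] is the simplest earlier proof of Theorem 1 that I know. It follows the permanent algorithm of Jerrum, Sinclair and Vigoda [12]. It modifies the worm process [3] by attaching an unknown weight to every pair of vertices. It proves that the modified chain mixes rapidly if all these weights are nearly correct, using canonical paths, the random-cluster model and the FKG inequality. It then learns the weights by simulated annealing.

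One can now also use gadgets in the style of Fisher [6] to reduce the problem to counting perfect matchings in general graphs. An FPRAS for that problem was given by OpenAI in 2026 and simplified by Liu and Meng [14], but its proof is considerably more involved than [8].

### What is new

We prove Theorem 1 by a direct reduction to the additive problem. The reduction makes $O(m^2n^2/\varepsilon^2)$ queries. Each asks for a number in $[1/2,1]$ to additive error $\Theta(\varepsilon^2/(mn))$, and each can be answered by one additive estimate of a covariance in a subgraph.

The proof needs no new Markov chain, no learned weights, no annealing and no random-cluster model. It handles weights $\beta_e$ written in binary directly, whereas [8] assumes unary weights and sketches a gadget for the binary case. We have not tried to optimise the running time.

The reduction and its analysis are in Section 3. They use two classical results: Griffiths' inequalities and additive approximation. So that the whole argument can be checked here, we also reprove these, in Section 2 and the appendix respectively.

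### Sources of the ideas

Our recursion is a one-edge form of Aizenman's backbone expansion [1]. The resampling is a form of Chen's stratified version [2] of Knuth's estimator [13]; Chen's method was applied heuristically to the Ising model in [16].

The closest work is the two-terminal reliability algorithm of Feng, Fu and Guo [5]. They keep a pool of partial explorations at each vertex and track a "prediction" martingale for every target vertex. Our variables $Y_k(x)$ play the same role. Their setting is independent percolation, and they process the vertices in an adaptive order. We use $m$ identical rounds.

## 2. Preliminaries

We may assume that $G$ has no loops, since loops do not affect the distribution, and that $m\ge1$. For $e=uv$ put $\sigma_e=\sigma_u\sigma_v$ and $\lambda_e=(\beta_e-1)/(\beta_e+1)\in(0,1)$. The edge $e$ contributes the factor $\frac{\beta_e+1}{2}(1+\lambda_e\sigma_e)$ to the weight of $\sigma$. For $H\subseteq E$ define
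$$p_H(\sigma)=\prod_{e\in H}(1+\lambda_e\sigma_e),\qquad Z_H=\sum_\sigma p_H(\sigma),\qquad C_H(v,x)=\frac1{Z_H}\sum_\sigma\sigma_v\sigma_x\,p_H(\sigma).$$
Thus $C_H$ is the covariance in the subgraph $(V,H)$, and $C=C_E$. We always have $C_H(v,v)=1$. If no edge of $H$ meets $v$, then $C_H(v,x)=0$ for $x\ne v$.

**Lemma 2** (Griffiths [9]). *For all $H\subseteq E$ and $s,v,x\in V$,*
$$0\le C_H(v,x)\le C(v,x)\qquad\text{and}\qquad C(s,v)\,C(v,x)\le C(s,x).$$

*Proof* (Ginibre [7]). A monomial in the spins sums over $\sigma$ to $0$ or $2^n$. So a polynomial with nonnegative coefficients has a nonnegative sum, which gives $C_H\ge0$.

The other two claims are the cases $a=v$ and $(a,H)=(s,E)$ of the inequality $C(a,v)\,C_H(v,x)\le C(a,x)$. To prove it, write the configuration on $H$ as a coordinatewise product $\sigma\xi$ with $\xi\in\{-1,+1\}^V$. Then
$$Z_EZ_H\big[C(a,x)-C(a,v)\,C_H(v,x)\big]=\sum_\xi(1-\xi_v\xi_x)\sum_\sigma\sigma_a\sigma_x\,p_E(\sigma)\,p_H(\sigma\xi).$$
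For fixed $\xi$, each edge contributes to $p_E(\sigma)p_H(\sigma\xi)$ one of the factors $1+\lambda_e\sigma_e$, $(1+\lambda_e\sigma_e)^2$ or $1-\lambda_e^2$. These have nonnegative coefficients, so every inner sum is nonnegative. ∎

**The recursion.** Let $e=uv\in H$ and put $r(H,e)=Z_{H-e}/Z_H$. Since $\sigma_v(1+\lambda_e\sigma_u\sigma_v)=\sigma_v+\lambda_e\sigma_u$, we have
$$C_H(v,x)=r(H,e)\,\big[C_{H-e}(v,x)+\lambda_e\,C_{H-e}(u,x)\big]\qquad\text{for every }x\in V. \tag{1}$$
Taking $x=v$ gives
$$r(H,e)=\frac1{1+\lambda_e\,C_{H-e}(u,v)}\in\Big[\frac12,1\Big]. \tag{2}$$

**Fact 3** (Jerrum and Sinclair [11]). *Given $e\in H\subseteq E$ and $\eta,\delta\in(0,1)$, one can estimate $r(H,e)$ to additive error $\eta$, with failure probability at most $\delta$, in time polynomial in the input length, $1/\eta$ and $\log(1/\delta)$.*

Indeed, up to a known factor, $r(H,e)$ is a ratio of two ferromagnetic partition functions, and [11] gives an FPRAS for each. Alternatively, by (2), an additive estimate of $C_{H-e}(u,v)$ suffices.

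## 3. Proof of Theorem 1

Iterating (1) writes $C(s,\cdot)$ as a positive combination of exponentially many functions $C_H(v,\cdot)$. We keep the combination short by sampling its terms, separately for each $v$. Roughly, the terms at $v$ have total weight at most $C(s,v)$, and each unit of that weight contributes at most $C(v,t)$ to the answer. The product is at most $C(s,t)$. So the sampling noise is on the scale of the answer, however small the answer is.

### The algorithm

Put
$$N=\lceil 64\,m(n+3)/\varepsilon^2\rceil,\qquad \delta=1/(16\,mnN).$$
To *estimate* $r=r(H,e)$, apply Fact 3 with $\eta=1/(4N)$ and round to the nearest multiple of $1/(2N)$ in $[1/2,1]$. With probability at least $1-\delta$, the result $\hat r$ satisfies
$$|\hat r-r|\le \frac1{2N}\le \frac rN. \tag{3}$$

A *term at $v$* is a triple $(w,H,v)$ with a weight $w>0$ and $H\subseteq E$. It stands for the function $w\,C_H(v,\cdot)$.

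> Start with the list containing only $(1,E,s)$. Repeat the following two steps $m$ times.
>
> **Expand.** For each term $(w,H,v)$ such that some edge of $H$ meets $v$, let $e=uv$ be the first such edge. Compute an estimate $\hat r$ of $r(H,e)$, and replace the term by
> $$(\hat r w,\ H-e,\ v)\qquad\text{and}\qquad(\hat r\lambda_e w,\ H-e,\ u).$$
> Leave the other terms unchanged.
>
> **Resample.** For each vertex $v$, let $W_v$ be the total weight of the terms at $v$. If $W_v>0$, draw $N$ of these terms independently, with replacement and with probabilities proportional to their weights. Replace the terms at $v$ by the $N$ draws, each with new weight $W_v/N$.
>
> Output the total weight $\widehat C$ of the terms at $t$.

### Accuracy

We first analyse an *ideal run*, in which all draws are exact and any estimate $\hat r$ violating (3) is replaced by $r$. For $x\in V$ define
$$Y_k(x)=\sum_{(w,H,v)}w\,C_H(v,x),$$
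where the sum is over the list after round $k$. Let $Y'_k(x)$ be the same sum taken between the two steps of round $k$.

Initially $Y_0(x)=C(s,x)$. In every round, each term either loses an edge or already has its vertex isolated. So after $m$ rounds, $v$ is isolated in $H$ for every term $(w,H,v)$, and therefore $Y_m(t)=\widehat C$.

By (1) and (3), and since all summands are nonnegative,
$$\Big(1-\frac1N\Big)Y_{k-1}(x)\le Y'_k(x)\le\Big(1+\frac1N\Big)Y_{k-1}(x). \tag{4}$$

Now condition on the expanded list in round $k$. Resampling preserves the expected weight of every term, so $Y_k(x)$ has conditional mean $Y'_k(x)$. By Lemma 2, each of the $N$ draws at $v$ contributes to $Y_k(x)$ a number between $0$ and $W_v\,C(v,x)/N$. All draws are independent, so the conditional variance is at most $\frac1N\sum_vW_v^2\,C(v,x)^2$.

Moreover $W_v\le Y'_k(v)$. Indeed, the terms at $v$ contribute exactly $W_v$ to $Y'_k(v)$, because $C_H(v,v)=1$, and the other contributions are nonnegative. Removing the conditioning gives
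$$\mathbb E\big[Y_k(x)^2\big]\le\mathbb E\big[Y'_k(x)^2\big]+\frac1N\sum_{v\in V}\mathbb E\big[Y'_k(v)^2\big]\,C(v,x)^2. \tag{5}$$

Put $\alpha=(1+1/N)^2(1+n/N)$. We claim that, for all $0\le k\le m$ and all $x\in V$,
$$\mathbb E\big[Y_k(x)\big]\ge\Big(1-\frac1N\Big)^kC(s,x)\qquad\text{and}\qquad\mathbb E\big[Y_k(x)^2\big]\le\alpha^k\,C(s,x)^2. \tag{6}$$
Both bounds hold for $k=0$. The first follows by induction from (4) and $\mathbb E[Y_k(x)]=\mathbb E[Y'_k(x)]$. For the second, (5), (4) and the induction hypothesis give
$$\mathbb E\big[Y_k(x)^2\big]\le\Big(1+\frac1N\Big)^2\alpha^{k-1}\Big[C(s,x)^2+\frac1N\sum_{v\in V}C(s,v)^2\,C(v,x)^2\Big]\le\alpha^k\,C(s,x)^2,$$
where the last step is Lemma 2. This proves (6).

Let $c=C(s,t)$. We have $(1-1/N)^m\ge1-m/N$. Since $m(n+2)\le N$, we also have $\alpha^m\le\exp(m(n+2)/N)\le1+2m(n+2)/N$. So (6) gives
$$\mathbb E\big[(\widehat C-c)^2\big]\le\Big[\alpha^m-2\Big(1-\frac1N\Big)^m+1\Big]c^2\le\frac{2m(n+3)}N\,c^2\le\frac{\varepsilon^2c^2}{32}.$$
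If $c=0$, then $\widehat C=0$ with probability one. Otherwise, Markov's inequality gives $|\widehat C-c|\le\varepsilon c/2$ with probability at least $7/8$. For $\varepsilon\le1$ this implies $\exp(-\varepsilon)c\le\widehat C\le\exp(\varepsilon)c$.

### Implementation

Each round starts with at most $nN$ terms. In total there are therefore at most $mnN$ estimates and at most $mnN$ draws. Each draw can be made to within total variation distance $\delta$ using $O(\log(nN/\delta))$ fair bits. The actual and ideal runs can thus be coupled to agree except with probability $2mnN\delta=1/8$. So the actual run succeeds with probability at least $3/4$.

Let $Q$ be the product of the denominators of the $\lambda_e$. After round $k$, every weight is at most $2^k$ and is an integer multiple of $(2N^2Q)^{-k}$. All numbers therefore have polynomial bit length, and the running time is polynomial in the input length and $1/\varepsilon$. ∎

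## Appendix. A direct proof of Fact 3

A reader who accepts [11] can skip this appendix. It contains the standard argument for the ordinary worm process [3, 10, 11].

Fix $e\in H$ and let $h=|H|$. For $A\subseteq H$, let $\lambda(A)=\prod_{f\in A}\lambda_f$, and let $\partial A$ be the set of odd-degree vertices of $A$. Put $\Omega_j=\{A\subseteq H:|\partial A|\le j\}$ and $L_j=\sum_{A\in\Omega_j}\lambda(A)$. Expanding $p_H$ gives, for $S\subseteq V$,
$$\sum_\sigma p_H(\sigma)\prod_{v\in S}\sigma_v=2^n\sum_{A\subseteq H:\ \partial A=S}\lambda(A).$$
Since $p_H>0$, the left side is largest when $S=\emptyset$. As $|\partial A|$ is always even, it follows that $L_2\le n^2L_0$ and $L_4\le n^4L_0$.

Let $\pi(A)=\lambda(A)/L_2$ on $\Omega_2$. The case $S=\emptyset$, applied to $H$ and to $H-e$, gives
$$r(H,e)=\pi(\{A\in\Omega_0:e\notin A\})\,/\,\pi(\Omega_0).$$
The denominator is at least $n^{-2}$. So it suffices to sample approximately from $\pi$ and to estimate both probabilities by empirical frequencies.

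**The chain.** From $A\in\Omega_2$, choose $f\in H$ uniformly. If the symmetric difference $A\oplus\{f\}$ lies in $\Omega_2$, move to it with probability $1/2$ when $f\in A$, and with probability $\lambda_f/2$ when $f\notin A$. Otherwise stay at $A$. This chain is lazy and reversible with respect to $\pi$. Call $(U,f)$ a *link* if $f\in U$ and both $U$ and $U-f$ lie in $\Omega_2$. The Dirichlet form is
$$\mathcal E(g)=\frac1{2h}\sum_{\text{links }(U,f)}\pi(U)\,\big(g(U)-g(U-f)\big)^2 .$$

**Paths.** For each $D\in\Omega_2$, fix an order of its edges by following an Euler trail in each component in turn. Begin with the component containing the two odd vertices, if there are any. Join $I\in\Omega_2$ to $F\in\Omega_0$ by flipping the edges of $D=I\oplus F$ in this order. Along the open trail, one odd vertex of $I$ moves to the other. Along each closed trail, only its start and the current vertex can be odd. So the path stays in $\Omega_2$, and it has length at most $h$.

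Suppose that this path uses the link $(U,f)$, and put $X=U\oplus D\in\Omega_4$. The sets $I,F,U,X$ agree outside $D$. Each edge of $D$ lies in exactly one of $I,F$ and in exactly one of $U,X$. Hence $\lambda(I)\lambda(F)=\lambda(U)\lambda(X)$.

Given the link, $X$ determines $D$, and $I\oplus U$ is the initial segment of $D$ ending either at $f$ or just before it. So each $X$ arises from at most two pairs $(I,F)$.

**Mixing.** The variance is the least mean squared distance from a constant. Using this, and then Cauchy–Schwarz along each path,
$$\begin{aligned}\operatorname{Var}_\pi(g)&\le\sum_{I\in\Omega_2,\ F\in\Omega_0}\pi(I)\,\frac{\lambda(F)}{L_0}\,\big(g(I)-g(F)\big)^2\\&\le h\cdot\frac{2L_4}{L_0}\sum_{\text{links }(U,f)}\pi(U)\,\big(g(U)-g(U-f)\big)^2\ \le\ 4h^2n^4\,\mathcal E(g).\end{aligned}$$
We finish with the standard spectral bound [4]: if a lazy reversible chain satisfies $\operatorname{Var}_\pi(g)\le K\mathcal E(g)$ for all $g$, then after $T$ steps from $A$ its total variation distance from $\pi$ is at most $\pi(A)^{-1/2}\exp(-T/K)$. Here $\pi(\emptyset)\ge2^{-h}$. So $O(h^2n^4(h+\log(1/\gamma)))$ steps from $\emptyset$ give a sample within distance $\gamma$ of $\pi$. ∎

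## References

1. M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. *Comm. Math. Phys.* 86 (1982), 1–48.
2. P. C. Chen. Heuristic sampling: a method for predicting the performance of tree searching programs. *SIAM J. Comput.* 21 (1992), 295–315.
3. A. Collevecchio, T. M. Garoni, T. Hyndman and D. Tokarev. The worm process for the Ising model is rapidly mixing. *J. Stat. Phys.* 164 (2016), 1082–1102.
4. P. Diaconis and D. Stroock. Geometric bounds for eigenvalues of Markov chains. *Ann. Appl. Probab.* 1 (1991), 36–61.
5. W. Feng, Y. Fu and H. Guo. Approximating two-terminal network reliability. arXiv:2608.02523, revised version, 2026.
6. M. E. Fisher. On the dimer solution of planar Ising models. *J. Math. Phys.* 7 (1966), 1776–1781.
7. J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16 (1970), 310–328.
8. L. A. Goldberg and M. Jerrum. Approximating pairwise correlations in the Ising model. *ACM Trans. Comput. Theory* 11 (2019). arXiv:1810.05830.
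9. R. B. Griffiths. Correlations in Ising ferromagnets. I. *J. Math. Phys.* 8 (1967), 478–483.
10. H. Guo and M. Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. *Ann. Appl. Probab.* 28 (2018), 1292–1313.
11. M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. *SIAM J. Comput.* 22 (1993), 1087–1116.
12. M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM* 51 (2004), 671–697.
13. D. E. Knuth. Estimating the efficiency of backtrack programs. *Math. Comp.* 29 (1975), 121–136.
14. C. Liu and B. Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.
15. D. Randall and D. Wilson. Sampling spin configurations of an Ising system. *Proc. SODA* (1999), 959–960.
16. A. Streib, N. Streib, I. Beichl and F. Sullivan. Stratified sampling for the Ising model: a graph-theoretic approach. arXiv:1306.4640, 2013.
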